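\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dsep}{\mathcal{D}_{\mathrm{sep}}}
\newcommand{\Dout}{\mathcal{D}_{\mathrm{out}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\gh}{\hat{\mathbf{g}}}
\newcommand{\gt}{\tilde{\mathbf{g}}}
\newcommand{\Gh}{\hat{\mathcal{G}}}
\newcommand{\Gt}{\tilde{\mathcal{G}}}
\newcommand{\Pb}{\bar{P}}

\begin{document}
\title{Parallel MISO Broadcast Channels with Arbitrary Strengths and Partial CSIT: Separability and the Price of Separate Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $K$-user, $M$-subchannel parallel multiple-input-single-output (MISO) broadcast channel with partial channel state information at the transmitter (CSIT). For channels of equal strength, Joudeh and Clerckx proved that separate coding achieves the degrees-of-freedom (DoF) region exactly when the CSIT pattern is totally ordered. We remove the equal strength hypothesis. With an arbitrary strength and CSIT quality for each user in each subchannel, the generalized DoF region is separable \emph{if and only if} an explicit directed graph on the users is \emph{acyclic}. In that case we determine the region, and separate coding is within $O(\log\log P)$ bits of capacity. For every other pattern, the loss from separate coding equals the minimum weight of a feedback arc set of the graph, up to a factor depending only on $K$. Moreover, joint coding never enlarges the region by more than a factor of $3/2$, or by more than half a DoF summed over all users. Both constants are optimal for every $K\ge2$. For equal strengths and $K\ge3$, we also show that total order is necessary to attain the outer bound given by the average CSIT qualities. Finally, the remaining hypothesis of at least $K$ transmit antennas cannot be dropped: with any number of antennas from $2$ to $K-1$, some totally ordered pattern is inseparable.
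\end{abstract}

\section{Introduction}
A multi-carrier downlink is simplest to operate when each subchannel carries its own code. If this costs nothing, the subchannels are called \emph{separable}. Under imperfect channel state information at the transmitter (CSIT), separability has mostly been examined through degrees-of-freedom (DoF), a metric that treats all links as equally strong. Path loss and frequency selectivity make strengths differ across users and subchannels, and the generalized DoF (GDoF) metric retains these differences. This paper determines when separate coding is GDoF-optimal, and how much it can lose when it is not.

\subsection{MISO BC under Partial CSIT}
In the multiple-input-single-output (MISO) broadcast channel (BC) with partial CSIT, the relative estimation error of user $k$ has power of order $P^{-\alpha_k}$, where $P$ is the nominal signal to noise ratio. The tight sum-DoF converse is due to Davoodi and Jafar, who introduced aligned image sets (AIS) for this purpose \cite{DJ}. Achievability rests on rate-splitting, in which a common stream is superposed on zero-forced private streams \cite{Yang}. Piovano and Clerckx obtained the whole $K$-user DoF region \cite{PC}. With unequal strengths, the GDoF were found for two users, and for symmetric $K$-user channels, by Davoodi, Yuan and Jafar \cite{DYJ}. These results concern a single subchannel.

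\subsection{Parallel MISO BC and Inseparability}
Tandon et al.\ \cite{Tandon} showed that two subchannels can be worth more together than apart. If CSIT is perfect (P) for one of two users and not available (N) for the other, with the roles exchanged in the second subchannel, then joint coding raises the sum-DoF from $1$ to $3/2$. Hao, Rassouli and Clerckx extended the scheme to two users with partial CSIT \cite{Hao}, and Chen, Elia and Jafar studied two users whose strengths also alternate \cite{CEJ}. For three users, an example in \cite{RHC} shows that average CSIT qualities do not determine the DoF region.

The closest work is that of Joudeh and Clerckx \cite{JC}, on $K$ users, $K$ antennas and equal strengths. With $\bar\alpha_k$ denoting the CSIT quality of user $k$ averaged over subchannels, they proved that the DoF region lies in
\begin{equation}\label{eq:Dout}
\Dout=\Big\{\bd\in\mathbb{R}_+^K:\ \sum_{k\in\mathcal U}d_k\le 1+\sum_{k\in\mathcal U}\bar\alpha_k-\max_{k\in\mathcal U}\bar\alpha_k\ \text{ for all nonempty sets of users }\mathcal U\Big\}.
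\end{equation}
Their main theorem \cite[Th.~2]{JC} states that the channel is separable if and only if the CSIT pattern is \emph{totally ordered}, meaning that one ranking of the users by CSIT quality is valid in all subchannels, and that the region is then $\Dout$. It does not cover unequal strengths or fewer antennas than users. Nor does it determine the largest gain from joint coding, for which \eqref{eq:Dout} allows a factor approaching $2$.

\subsection{Overview of Contribution and Organization}
Our main result, Theorem \ref{th:main}, characterizes separability for arbitrary strengths and CSIT qualities. Draw an arc $k\to j$ if there is a subchannel in which user $k$ has nonzero CSIT quality and its estimation error is weaker than that of user $j$, both measured against the noise. The channel is separable if and only if this graph has no directed cycle. Theorem \ref{th:price} is a quantitative version, valid for every pattern, and gives the exact worst-case price of separate coding. Theorems \ref{th:tight} and \ref{th:over} return to equal strengths. They identify the patterns for which \eqref{eq:Dout} is tight, and show which parts of the total order criterion survive with fewer antennas than users.

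All converses come from one outer bound, Theorem \ref{th:outer}. From an arbitrary code we extract, for each user and channel use, a \emph{depth} to which that user effectively resolves the input. The same depths serve all orderings of the users, so the resulting inequalities can be combined before the depths are optimized.

Several ingredients are borrowed. The alignment probability estimate is that of \cite{DJ}, and power level partitions in AIS bounds appear in \cite{DJsum}. Describing a random projection by an optimal choice of scales is analogous to dimension profiles \cite{FH} and to Rado's theorem \cite{Rado}. The role of acyclicity recalls the acyclic subgraph bound of index coding \cite{BBJK}. Our joint code extends the repeated symbol of \cite{Tandon,Hao} from two users to a cycle, and rate-splitting with several common layers was used in \cite{HC}.

Section \ref{sec:model} gives the model and Section \ref{sec:results} the results. The outer bound, sufficiency and necessity are proved in Sections \ref{sec:outer}, \ref{sec:suff} and \ref{sec:nec}, and the equal strength results in Section \ref{sec:equal}.

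\subsection{Notation}
We write $\langle K\rangle=\{1,\ldots,K\}$, $(a)^+=\max\{a,0\}$, $\bd(\mathcal U)=\sum_{k\in\mathcal U}d_k$ and $\Pb=\sqrt P$. The indicator vector of $\mathcal U$ is $\mathbf 1_{\mathcal U}$, and $\oplus$ is Minkowski addition. Logarithms are binary and $P\ge4$. The letter $C$ denotes constants that depend only on the parameters $K,M,N,\Delta,f_{\max}$ defined below, and may change between occurrences. The subchannel superscript $[m]$ is dropped when $m$ is understood.

\section{System Model and Preliminaries}\label{sec:model}
A transmitter with $N$ antennas serves $K$ single-antenna users over $M$ subchannels. We assume $N\ge K$ unless stated otherwise. At time $t\in\langle n\rangle$, user $k$ observes in subchannel $m$
\begin{equation}\label{eq:model}
Y_k^{[m]}(t)=\Pb^{\gamma_k^{[m]}}\Big(\gh_k^{[m]}(t)+\Pb^{-\alpha_k^{[m]}}\gt_k^{[m]}(t)\Big)\bx^{[m]}(t)+Z_k^{[m]}(t).
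\end{equation}
The row vectors $\gh,\gt\in\mathbb C^{1\times N}$ are the channel estimate and the normalized error. The noise is i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$, and the input satisfies $\sum_{t,m}\E\|\bx^{[m]}(t)\|^2\le nM$. The strengths and CSIT qualities are arbitrary numbers with
\[
0\le\alpha_k^{[m]}\le\gamma_k^{[m]}\le1 .
\]
By \emph{equal strengths} we mean $\gamma_k^{[m]}=1$ for all $k$ and $m$, which is the setting of \cite{JC}.

\subsection{Partial CSIT}
Let $\Gh$ and $\Gt$ collect all estimates and all errors in the block. The transmitter knows $\Gh$ and the receivers know both. Our schemes use only current estimates. We impose the usual non-degeneracy and bounded density assumptions in the following form, with constants independent of $n$ and $P$.
\begin{itemize}
\item[(A1)] All entries of $\Gh$ and $\Gt$ have modulus at most $\Delta$. For each $(t,m)$, any $\min\{K,N\}$ of the rows $\gh_k^{[m]}(t)$ form a matrix with smallest singular value at least $1/\Delta$.
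\item[(A2)] Given $\Gh$ and the other entries of $\Gt$, any $r$ entries of $\Gt$ have a joint density on $\mathbb C^r$ bounded by $f_{\max}^r$.
\end{itemize}

\subsection{CSIT Graph and Acyclicity}
The power of the estimation error relative to the noise has exponent $e_k^{[m]}=\gamma_k^{[m]}-\alpha_k^{[m]}$. For distinct users $k$ and $j$, put
\begin{equation}\label{eq:w}
w_{kj}^{[m]}=\min\Big\{\alpha_k^{[m]},\big(e_j^{[m]}-e_k^{[m]}\big)^+\Big\},\qquad \bar w_{kj}=\frac1M\sum_{m=1}^Mw_{kj}^{[m]}.
\end{equation}
\begin{definition}
The CSIT graph has vertex set $\langle K\rangle$ and an arc $k\to j$ of weight $\bar w_{kj}$ whenever $\bar w_{kj}>0$. The least total weight of a set of arcs whose removal leaves no directed cycle (a feedback arc set) is
\begin{equation}\label{eq:theta}
\theta=\min_{\prec}\ \sum_{k\prec j}\bar w_{kj},
\end{equation}
where $\prec$ ranges over linear orders of the users. Thus the graph is acyclic if and only if $\theta=0$.
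\end{definition}

\subsection{Messages, Rates, Capacity and GDoF}
The messages $W=(W_1,\ldots,W_K)$ are independent and uniform, and the input is a function of $(W,\Gh)$. Messages, channels and noise are independent. The capacity region $\mathcal C(P)$ is defined through vanishing error probability as $n\to\infty$. The GDoF region $\D$ is the closure of the set of limits of $\mathbf R(P)/(M\log P)$ as $P\to\infty$, with $\mathbf R(P)\in\mathcal C(P)$.

\subsection{Separate Coding and Separability}
Let $\D^{[m]}$ be the GDoF region of subchannel $m$ on its own, and let
\[
\Dsep=\frac1M\big(\D^{[1]}\oplus\cdots\oplus\D^{[M]}\big)\subseteq\D .
\]
\begin{definition}
The channel is separable if $\D=\Dsep$. With $\mathcal T=\{\bd\in\mathbb R_+^K:\sum_kd_k\le1\}$, the separation loss is
\[
\varepsilon=\min\{x\ge0:\ \D\subseteq\Dsep\oplus x\mathcal T\}.
\]
\end{definition}
The loss is summed over users. All these regions are compact, convex and closed under decreasing coordinates within $\mathbb R_+^K$. Inclusions between them can therefore be checked by comparing the maxima of $\bm\mu\cdot\bd$ for $\bm\mu\ge0$.

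Given $\bm\mu$, label the users so that $\mu_1\ge\cdots\ge\mu_K$, and put $\lambda_i=\mu_i-\mu_{i+1}$ with $\mu_{K+1}=0$. Then $\bm\mu\cdot\bd=\sum_i\lambda_i\bd(\langle i\rangle)$. For a subchannel $m$, define
\begin{equation}\label{eq:F}
\phi_k(s)=\min\{\alpha_k,(\gamma_k-s)^+\},\qquad F_i(s)=s+\sum_{k\le i}\phi_k(s),\qquad \Gamma_i=\max_{k\le i}\gamma_k .
\end{equation}
Call $(s_1,\ldots,s_K)$ \emph{feasible} if $0\le s_1\le\cdots\le s_K$ and $s_i\le\Gamma_i$ for all $i$. Set
\begin{equation}\label{eq:h}
h^{[m]}(\bm\mu)=\max_{\mathbf s\text{ feasible}}\ \sum_{i=1}^K\lambda_iF_i(s_i),\qquad \bar h(\bm\mu)=\frac1M\sum_{m=1}^Mh^{[m]}(\bm\mu).
\end{equation}

\section{Main Results and Insights}\label{sec:results}
\subsection{Outer Bound}
A \emph{depth profile} is a random pair $(m,\mathbf c)$, where $m$ is uniform on $\langle M\rangle$ and $0\le c_k\le e_k^{[m]}$ for every user $k$. For a list $\sigma=(k_1,\ldots,k_r)$ of distinct users, define
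\begin{equation}\label{eq:V}
V_\sigma=\sum_{i=1}^r\big(c_{k_i}+\alpha_{k_i}^{[m]}-b_i\big)^+,\qquad b_i=\max\{0,c_{k_1},\ldots,c_{k_{i-1}}\}.
\end{equation}

\begin{theorem}\label{th:outer}
Let $N$ be arbitrary. For every $\bd\in\D$ there is a depth profile such that, for all lists $\sigma$ simultaneously,
\begin{equation}\label{eq:outer}
\sum_{k\in\sigma}d_k\le\E V_\sigma .
\end{equation}
Likewise, every $\mathbf R\in\mathcal C(P)$ has a depth profile with $\sum_{k\in\sigma}R_k\le M\log P\cdot\E V_\sigma+C\log\log P$ for all $\sigma$. Both statements remain true if, for $i>N$, we replace $b_i$ by the larger of $b_i$ and the $N$-th largest of the numbers $c_{k_l}+\alpha_{k_l}^{[m]}$, $l<i$.
\end{theorem}

\subsection{Acyclicity and Separability}
\begin{theorem}\label{th:main}
For arbitrary strengths and CSIT qualities, the parallel MISO BC is separable if and only if its CSIT graph is acyclic. In that case
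\begin{equation}\label{eq:region}
\D=\Dsep=\big\{\bd\in\mathbb R_+^K:\ \bm\mu\cdot\bd\le\bar h(\bm\mu)\ \text{ for all }\bm\mu\ge0\big\},
\end{equation}
and separate coding achieves $\mathcal C(P)$ to within $O(\log\log P)$ bits.
\end{theorem}

\begin{theorem}\label{th:price}
For arbitrary strengths and CSIT qualities,
\begin{equation}\label{eq:price}
(6K^2)^{1-K}\,\theta\ \le\ \varepsilon\ \le\ \min\Big\{\theta,\frac12\Big\}\qquad\text{and}\qquad \D\subseteq\frac32\,\Dsep .
\end{equation}
For every $K\ge2$, some channel has $\varepsilon=\theta=1/2$ and attains the factor $3/2$.
\end{theorem}

We note some consequences.
\begin{enumerate}
\item \textbf{Equal strengths:} Here $w_{kj}^{[m]}=(\alpha_k^{[m]}-\alpha_j^{[m]})^+$, so acyclicity is the same as total order, and we recover the criterion of \cite{JC}. Theorem \ref{th:price} adds information even in this case. If $M=K$ and subchannel $k$ has perfect CSIT for user $k$ and none for the others, then separate coding has sum-DoF $1$. The bound \eqref{eq:Dout} is $2-1/K$, and \cite{RHC} gives $8/5$ for $K=3$, whereas \eqref{eq:price} gives $3/2$ for all $K$.

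\item \textbf{A single subchannel:} For $M=1$ the exponent $e_k$ increases strictly along arcs, so the graph is acyclic. Hence \eqref{eq:region} gives the $K$-user GDoF region for all user strengths and CSIT qualities.

\item \textbf{Ordered CSIT qualities are neither sufficient nor necessary:} Take $K=M=2$, all qualities equal to $1/2$, and strengths $(1,1/2)$ and $(1/2,1)$. Then $\bar w_{12}=\bar w_{21}=1/4$, so the channel is inseparable although the CSIT quality is constant. In the other direction, if each $e_k^{[m]}$ is independent of $m$, the channel is separable however the qualities cross.

\item \textbf{Checking pairs of users is not enough:} Let $M=K$. In subchannel $k$, give user $k$ the parameters $(\gamma,\alpha)=(1,1)$, user $k+1$ (modulo $K$) the parameters $(1,0)$, and all others $(0,0)$. The graph is one cycle of length $K$. The channel is inseparable, yet it becomes separable when any user or subchannel is deleted.
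\end{enumerate}

\subsection{Equal Strengths and Total Order}
\begin{theorem}\label{th:tight}
Let the strengths be equal and $K\ge3$. Then $\D=\Dout$ if and only if the CSIT pattern is totally ordered.
\end{theorem}
For $K=2$ the equality always holds \cite{Hao,JC}. It was observed in \cite{JC} that, for given average qualities, a totally ordered allocation of feedback yields the largest region. By Theorem \ref{th:tight}, no other allocation does so once there are three users.

The overloaded case $N<K$ is set aside in \cite{JC} as needing further ideas; see \cite{PJC} for one subchannel. The next result shows that the criterion itself fails there.
\begin{theorem}\label{th:over}
Let the strengths be equal and $2\le N<K$.
\begin{itemize}
\item[(a)] Total order is necessary for separability.
\item[(b)] Total order is sufficient if all CSIT qualities lie in $\{0,1\}$.
\item[(c)] For all such $N$ and $K$, some totally ordered pattern with $M=2$ is inseparable.
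\end{itemize}
\end{theorem}

\section{Proof of Outer Bound}\label{sec:outer}
Fix $P$ and a sequence of codes with vanishing error probability, and take $n$ large. A \emph{slot} is a pair $\tau=(t,m)$. We view $\alpha_k,\gamma_k,e_k$ and $\bx$ as sequences indexed by slots, and operations on sequences act slot by slot. For a real sequence $s$, put
\[
\Lambda(s)=\log P\sum_\tau s(\tau),\qquad [\bv]_s=\big\lfloor\Pb^{s}\bv\big\rfloor,
\]
where the floor acts on all real and imaginary parts. We write $A\lesssim B$ for $A\le B+Cn\log\log P$.

Let $S=(\Gh,[\bx]_0)$. An integer variable with second moment $v$ has entropy at most $\frac12\log(2\pi \mathrm e(v+\frac1{12}))$. The power constraint and concavity therefore give
\begin{equation}\label{eq:S}
H([\bx]_0\mid\Gh)\lesssim0 .
\end{equation}
Given $S$, the errors $\Gt$ are independent of $W$ and still satisfy (A2).

Say that a variable $A$ \emph{locates} a sequence $\bv$ to depth $b\ge0$ if $(A,S)$ determines $b$ and an approximation of $\bv$ whose error is at most $C\Pb^{-b(\tau)}$ in each slot. The sequence $b$ may be random. Every variable locates $\bx$ to depth $0$.

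\begin{lemma}\label{lem:depth}
For each user $k$ there are a sequence $c_k$ with $0\le c_k\le e_k$ and a discrete variable $Q_k$, both functions of $(W,\Gh)$, with the following properties.
\begin{itemize}
\item[(a)] $Q_k$ locates $\bx$ to depth $c_k$, and $\gh_k\bx$ to depth $c_k+\alpha_k$.
\item[(b)] $H(W_k\mid Q_k,S)\lesssim0$.
\item[(c)] If a function $A$ of $(W,\Gh)$ locates $\bx$ to depth $b$, then $H(Q_k\mid A,S)\lesssim\E\Lambda\big((c_k+\alpha_k-b)^+\big)$.
\end{itemize}
\end{lemma}
The proof is in Appendix \ref{app:depth}. Take a list $\sigma=(k_1,\ldots,k_r)$. By (a), the variables $Q_{k_1},\ldots,Q_{k_{i-1}}$ together locate $\bx$ to the depth $b_i$ of \eqref{eq:V}, formed slot by slot. If $i>N$, they also locate $\bx$ to the $N$-th largest of the depths $c_{k_l}+\alpha_{k_l}$, because any $N$ estimates form a matrix with bounded inverse. From \eqref{eq:S}, (b) and (c),
\begin{align*}
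n\sum_{k\in\sigma}R_k&\lesssim H(W_{k_1},\ldots,W_{k_r}\mid S)\lesssim\sum_{i=1}^rH(Q_{k_i}\mid Q_{k_1},\ldots,Q_{k_{i-1}},S)\\
&\lesssim\sum_{i=1}^r\E\Lambda\big((c_{k_i}+\alpha_{k_i}-b_i)^+\big).
\end{align*}
Evaluating $(c_1,\ldots,c_K)$ at an independent uniform slot gives a depth profile that does not depend on $\sigma$. The last sum equals $nM\log P\cdot\E V_\sigma$, which proves the statement for $\mathcal C(P)$.

The laws of depth profiles form a weakly compact set, and each $V_\sigma$ is continuous in $\mathbf c$. Dividing by $M\log P$ and passing to a subsequence gives \eqref{eq:outer} for achievable tuples. The same compactness extends it to their closure. \qed

\section{Sufficiency of Acyclicity for Separability}\label{sec:suff}
\subsection{Layered Rate-Splitting}
All our schemes superpose at most $C$ streams in a subchannel. A \emph{stream} of depth $a\ge0$ and load $r\ge0$ is a codeword of power $\kappa P^{-a}$ and rate $(r\log P-C_1)^+$, drawn from its own i.i.d.\ Gaussian codebook. It is sent along a beam $\bv(t)$ that depends on the current estimates and has norm at most $C$. The constant $\kappa$ is small enough to meet the power constraint, and $C_1$ is a sufficiently large constant.

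The stream is \emph{nulled} at user $k$ if $\gh_k\bv=0$, and \emph{visible} to user $k$ if $|\gh_k\bv|\ge1$. It \emph{reaches} user $k$ at depth $a+\alpha_k$ if it is nulled there, and at depth $a$ otherwise. When $N\ge K$, by (A1) the pseudo-inverse of the estimate matrix provides a beam that is nulled at any chosen users and visible to all the others.

\begin{lemma}\label{lem:decode}
Suppose that user $k$ has subtracted the streams it knows. It can decode a set $\mathcal B$ of visible streams if there is $\nu\le\gamma_k$ such that:
\begin{itemize}
\item[(i)] every remaining stream outside $\mathcal B$ reaches it at depth at least $\nu$;
\item[(ii)] whenever $\mathcal B$ contains a stream of depth $a$, the streams in $\mathcal B$ of depth at least $a$ have total load at most $\nu-a$.
\end{itemize}
\end{lemma}
\begin{proof}
For a visible stream let $\eta(t)=\gh_k\bv+\Pb^{-\alpha_k}\gt_k\bv$. We claim that $\E\prod_t|\eta(t)|^{-1}\le C^n$. If $\Pb^{-\alpha_k}$ is below a small constant, then $|\eta(t)|\ge1/2$. Otherwise, for each $t$ some entry of $\gt_k$ appears in $\eta(t)$ with a coefficient of modulus at least $1/C$. The claim then follows by integrating over these entries, using (A1), (A2) and the local integrability of $1/|z|$ on $\mathbb C$. By Markov's inequality, with probability tending to one, $\prod_t|\eta(t)|^2\ge C^{-n}$ for all streams in $\mathcal B$.

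Condition on such a channel. Under random coding, the noise and the streams outside $\mathcal B$ add up to Gaussian noise, independent over time, of known variance at most $CP^{\gamma_k-\nu}$. Consider a message tuple that is wrong exactly on $\mathcal B'\subseteq\mathcal B$. Let $a$ be the least depth in $\mathcal B'$, and let $\rho(t)$ be the received power of $\mathcal B'$ divided by this variance. The Bhattacharyya bound on the pairwise error probability, averaged over codebooks, is
\[
\prod_t\big(1+\rho(t)/2\big)^{-1}\le C^nP^{-n(\nu-a)}.
\]
By (ii) there are at most $2^{-nC_1}P^{n(\nu-a)}$ such tuples. The union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:single}
For each $m$ and $\bm\mu\ge0$, coding over subchannel $m$ alone achieves rates with $\bm\mu\cdot\mathbf R\ge h^{[m]}(\bm\mu)\log P-C\max_k\mu_k$.
\end{lemma}
The proof is in Appendix \ref{app:single}. It shows that a suitable maximizer in \eqref{eq:h} splits the users into groups, each of which is served by its own rate-splitting layer.

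\subsection{Proof of Sufficiency and of $\varepsilon\le\theta$}
Fix $\bm\mu$, label the users by decreasing weight, and fix a realization $(m,\mathbf c)$ of a depth profile. Put $s_i=\max_{k\le i}c_k$, and choose $j_i\le i$ with $c_{j_i}=s_i$. The sequence $(s_i)$ is feasible, since $c_k\le e_k\le\gamma_k$.

Let $\prec$ be any linear order of the users, and let $\sigma_i$ list $\langle i\rangle$ in this order. We bound the terms of $V_{\sigma_i}$. A user $k\preceq j_i$ contributes at most $\alpha_k$ plus the amount by which $c_k$ raises the running maximum, and these amounts add up to $s_i$. A user $k\succ j_i$ contributes $(c_k+\alpha_k-s_i)^+$, which is at most $\phi_k(s_i)$ because $c_k\le\min\{s_i,e_k\}$. Also $\phi_{j_i}(s_i)=\alpha_{j_i}$, because $s_i\le e_{j_i}$. Hence
\begin{equation}\label{eq:key}
V_{\sigma_i}\le F_i(s_i)+\sum_{k\le i,\ k\prec j_i}\big(\alpha_k-\phi_k(s_i)\big).
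\end{equation}
Each summand satisfies
\[
\alpha_k-\phi_k(s_i)=\min\{\alpha_k,(s_i-e_k)^+\}\le w_{kj_i}^{[m]}.
\]
Choose $\prec$ to attain the minimum in \eqref{eq:theta}. Multiply \eqref{eq:key} by $\lambda_i$, sum over $i$, and apply Theorem \ref{th:outer}. Since $\sum_i\lambda_i=\mu_1$, we obtain
\begin{equation}\label{eq:conv}
\bm\mu\cdot\bd\le\bar h(\bm\mu)+\mu_1\theta\qquad\text{for all }\bd\in\D .
\end{equation}

A single subchannel has $\theta=0$. So \eqref{eq:conv} and Lemma \ref{lem:single} show that, for every pattern,
\begin{equation}\label{eq:support}
\max_{\bd\in\D^{[m]}}\bm\mu\cdot\bd=h^{[m]}(\bm\mu),\qquad\max_{\bd\in\Dsep}\bm\mu\cdot\bd=\bar h(\bm\mu).
\end{equation}
Thus \eqref{eq:conv} says that $\varepsilon\le\theta$, and an acyclic graph gives \eqref{eq:region}. In the acyclic case, the finite $P$ form of Theorem \ref{th:outer} gives in the same way $\bm\mu\cdot\mathbf R\le M\bar h(\bm\mu)\log P+C\mu_1\log\log P$. Comparison with Lemma \ref{lem:single} proves the capacity statement of Theorem \ref{th:main}.

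\subsection{The Constants $1/2$ and $3/2$}
Now average \eqref{eq:key} over all orders $\prec$. Neither the depth profile nor $j_i$ depends on the order, and each other user precedes $j_i$ in half of the orders. Since $F_i(0)=\sum_{k\le i}\alpha_k$, the average of $V_{\sigma_i}$ is at most
\[
F_i(s_i)+\frac12\sum_{k\le i}\big(\alpha_k-\phi_k(s_i)\big)=\frac12F_i(s_i)+\frac12F_i(0)+\frac12s_i .
\]
Both $\sum_i\lambda_iF_i(s_i)$ and $\sum_i\lambda_iF_i(0)$ are at most $h^{[m]}(\bm\mu)$. As $s_i\le\min\{F_i(s_i),1\}$, we also have $\sum_i\lambda_is_i\le\min\{h^{[m]}(\bm\mu),\mu_1\}$. Therefore
\[
\bm\mu\cdot\bd\le\bar h(\bm\mu)+\frac12\min\{\bar h(\bm\mu),\mu_1\}\qquad\text{for all }\bd\in\D .
\]
By \eqref{eq:support}, this gives $\D\subseteq\frac32\Dsep$ and $\varepsilon\le\frac12$.

For sharpness, take equal strengths and the two CSIT states $(1,0,0,\ldots,0)$ and $(0,1,0,\ldots,0)$. Then $\theta=1/2$, separate coding has sum-DoF $1$, and the scheme of \cite{Tandon} (or Lemma \ref{lem:cycle} below) achieves $3/2$.

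\section{Necessity of Acyclicity for Separability}\label{sec:nec}
We prove the lower bound on $\varepsilon$ in \eqref{eq:price}, which contains the \emph{only if} part of Theorem \ref{th:main}. A \emph{chord} of a directed cycle is an arc that joins two of its vertices and is not one of its arcs.

\begin{lemma}\label{lem:cycle}
If the CSIT graph has a directed cycle whose arcs each have weight at least $x$, and whose chords have total weight $\bar\chi$, then $\varepsilon\ge x-3\bar\chi$.
\end{lemma}
\begin{proof}
We may assume $x>3\bar\chi$. Label the cycle $1\to2\to\cdots\to L\to1$, with indices modulo $L$, and serve only $\mathcal U=\langle L\rangle$. Let $\chi^{[m]}$ be the sum of $w^{[m]}_{ij}$ over the chords, so that its average over $m$ is $\bar\chi$. Put
\[
\mathcal M_k=\big\{m:\ w^{[m]}_{k,k+1}>2\chi^{[m]}\big\}.
\]

\emph{Separate coding.} Fix $m\in\mathcal M_k$ and write $j=k+1$. Then $\alpha_k>2\chi$ and $e_j-e_k>2\chi$. Let $i\in\mathcal U\setminus\{k,j\}$. From $w_{ki}\le\chi<\alpha_k$ we get $e_i\le e_k+\chi$. Hence $e_j-e_i>\chi\ge w_{ij}$, which forces $\alpha_i=w_{ij}$. It follows that
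\[
\sum_{i\in\mathcal U\setminus\{k,j\}}\alpha_i\le\chi,\qquad\text{and}\qquad\gamma_i<e_j\ \text{ for each such } i.
\]
In particular, $j$ has the strictly largest error exponent in $\mathcal U$, so the sets $\mathcal M_k$ are disjoint. The quantity $s+\phi_k(s)+\phi_j(s)$ is at most $\gamma_k+\alpha_j$ if $s\le\gamma_k$, and at most $\gamma_j$ if $\gamma_k<s\le\gamma_j$. Thus
\begin{equation}\label{eq:pair}
h^{[m]}(\mathbf 1_{\mathcal U})\le\max\{\gamma_j,\gamma_k+\alpha_j\}+\chi=\gamma_j+(\gamma_k-e_j)^++\chi .
\end{equation}

\emph{Joint coding.} Take an extra message $U$ for user $1$, of load $M(x-2\bar\chi)$. For each $k$,
\[
\sum_{m\in\mathcal M_k}w_{k,k+1}^{[m]}\ge M(x-2\bar\chi).
\]
So, for each $k$, a copy of $U$ can be cut into pieces indexed by $m\in\mathcal M_k$, with loads $\delta^{[m]}\le w^{[m]}_{k,k+1}$. In subchannel $m\in\mathcal M_k$, with $j=k+1$, send the following streams, omitting those of zero load.
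\begin{center}
\begin{tabular}{l|c|c|c}
stream & depth & load & nulled at\\\hline
common to $k$ and $j$ (data for $k$) & $0$ & $e_k$ & none\\
piece of $U$ & $e_k$ & $\delta$ & none\\
private for $j$ & $e_k$ & $\gamma_j-e_k$ & $k$\\
private for $k$ & $e_j$ & $(\gamma_k-e_j)^+$ & $j$
\end{tabular}
\end{center}
The third stream reaches user $k$ at depth $\gamma_k$, and $\delta+(\gamma_k-e_j)^+\le\gamma_k-e_k$ by \eqref{eq:w}. So user $k$ decodes the other three streams, by Lemma \ref{lem:decode} with $\nu=\gamma_k$. This uses no side information. Hence every user of the cycle learns all of $U$, user $k$ doing so from $\mathcal M_k$.

User $j$ can now subtract the second stream in each $m\in\mathcal M_k$. The fourth stream reaches it at depth $\gamma_j$, so it decodes the first and third, with $\nu=\gamma_j$.

Apart from $U$, the subchannel carries load $\gamma_j+(\gamma_k-e_j)^+$, which is at least $h^{[m]}(\mathbf 1_{\mathcal U})-\chi^{[m]}$ by \eqref{eq:pair}. In the subchannels outside all $\mathcal M_k$, use Lemma \ref{lem:single}. Counting $U$ once gives
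\[
\bd(\mathcal U)\ge\bar h(\mathbf 1_{\mathcal U})-\bar\chi+(x-2\bar\chi).
\]
The lemma follows from \eqref{eq:support}.
\end{proof}

Suppose that $\theta>0$. The arcs of weight below $\theta/K^2$ have total weight below $\theta$, so some cycle survives their removal. Start with this cycle and $x=\theta/K^2$. If a chord has weight at least $x/(6K^2)$, use it to form a shorter cycle, and divide $x$ by $6K^2$. A cycle of length two has no chords, so this happens at most $K-2$ times.

We end with a cycle whose arcs have weight at least $x\ge(6K^2)^{2-K}\theta/K^2$, and for which $\bar\chi\le x/6$. Lemma \ref{lem:cycle} gives $\varepsilon\ge x/2\ge(6K^2)^{1-K}\theta$. This completes the proofs of Theorems \ref{th:main} and \ref{th:price}. \qed

\section{Total Order under Equal Strengths}\label{sec:equal}
\subsection{Proof of Theorem \ref{th:tight}}
The \emph{if} part is \cite[Th.~2]{JC}; by \eqref{eq:region}, the region is the same for all $N\ge K$. Conversely, suppose that $\D=\Dout$. Take any three users, labelled so that $\bar\alpha_1\ge\bar\alpha_2\ge\bar\alpha_3$. The tuple with
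\[
(d_1,d_2,d_3)=(\bar\alpha_2,\ \bar\alpha_2,\ 1+\bar\alpha_3-\bar\alpha_2)
\]
and all other entries zero satisfies \eqref{eq:Dout}, so it lies in $\D$. Take its depth profile from Theorem \ref{th:outer}, and put $a=1-c_3\ge\alpha_3$. The list $(3)$ gives $\E a\le\bar\alpha_2$.

For $k=1,2$ we have
\[
V_{(3,k)}=\alpha_3+\max\{c_3,c_k+\alpha_k\}\le1+\alpha_3,\qquad d_3+d_k=1+\bar\alpha_3 .
\]
So the inequality is an equality almost surely. Thus either $c_3=1$, or $c_k=1-\alpha_k$ for both $k=1,2$. In both cases
\[
V_{(3,1,2)}=1+\alpha_3+\min\{a,\alpha_1\},\qquad V_{(3,2,1)}=1+\alpha_3+\min\{a,\alpha_2\}.
\]
Since $d_1+d_2+d_3=1+\bar\alpha_3+\bar\alpha_2$, we obtain
\[
\bar\alpha_2\le\E\min\{a,\alpha_k\}\le\E a\le\bar\alpha_2,\qquad k=1,2.
\]
Hence $a\le\min\{\alpha_1,\alpha_2\}$ almost surely and $\E a=\E\alpha_2$, so $a=\alpha_2$ almost surely. It follows that $\alpha_3\le\alpha_2\le\alpha_1$ in every subchannel. Every pair of users belongs to a triple, so the pattern is totally ordered. \qed

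\subsection{Proof of Theorem \ref{th:over}}
(a) Without total order, some two users have their qualities in opposite strict orders in two subchannels. Serve only these two users. As $N\ge2$, Theorem \ref{th:main} applies and gives a tuple in $\D\setminus\Dsep$.

\smallskip
(b) Fix $\bm\mu$ and use $s_i$ and $\sigma_i$ from Section \ref{sec:suff}, with $\prec$ ranking the users from worst to best CSIT. In a given subchannel, let $\mathcal P$ be the set of users with $\alpha_k=1$. These users have $c_k=0$ and come last. Put $r_i=\min\{N,|\mathcal P\cap\langle i\rangle|\}$.

In the refined form of Theorem \ref{th:outer}, the users outside $\mathcal P$ contribute $s_i$ in total. The first $r_i$ users of $\mathcal P$ contribute $1-s_i$ each, and the rest contribute nothing. So $V_{\sigma_i}=r_i+s_i(1-r_i)$.

Let $s^*$ be the largest $s_i$ with $r_i=0$, or $0$ if there is none. Both $r_i$ and $s_i$ are non-decreasing, so $(s_i-s^*)(1-r_i)\le0$ for all $i$. Hence
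\[
\sum_i\lambda_iV_{\sigma_i}\le s^*\mu_1+(1-s^*)\sum_i\lambda_ir_i\le\max\Big\{\mu_1,\sum_i\lambda_ir_i\Big\}.
\]
The first value is achieved in this subchannel by serving user $1$ alone. The second is achieved by zero-forcing among the $r_K$ users of $\mathcal P$ with the largest weights. Thus $\D=\Dsep$.

\smallskip
(c) It suffices to treat $K=N+1$, since further users can be given quality $0$ and left unserved. Take the totally ordered states $(1,0,\ldots,0)$ and $(\frac12,\ldots,\frac12)$. By the proof of (b), the first subchannel has sum-DoF $1$.

For the second subchannel on its own, apply the refined bound to lists $(k_1,\ldots,k_K)$ of all users. Here $0\le c_k\le\frac12$. Let $z$ be a user of least depth. The first $N$ terms of $V_\sigma$ add up to
\[
\sum_{i\le N}\Big(c_{k_i}+\frac12-b_i\Big)\le\frac{N+1}2-\sum_{i\le N}(b_i-c_{k_i})^+ .
\]
The refined $b_K$ is at least $c_z+\frac12$, so the last term is at most $c_{k_K}-c_z$. Consequently $V_\sigma-\frac{N+1}2$ is at most $0$ if $z$ is last, and at most $\frac12$ if $z$ is first. If $z=k_i$ with $1<i<K$, then $b_i\ge c_{k_1}$, and $V_\sigma-\frac{N+1}2$ is at most $c_{k_K}-c_{k_1}$. This bound changes sign when the first and last users are exchanged. Averaging over all lists, the sum-DoF of the second subchannel is at most $\frac{N+1}2+\frac1{2(N+1)}$. Separate coding therefore carries a total load of at most
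\begin{equation}\label{eq:oversep}
1+\frac{N+1}2+\frac1{2(N+1)}.
\end{equation}

For joint coding, take a message $U$ for user $1$ of load $1/(2N)$. In the first subchannel send two streams at depth $0$. One carries $U$ and is visible to user $1$. The other has load $1$, is visible to user $2$, and is nulled at user $1$. Divide the time in the second subchannel into $N$ equal parts, indexed by $k=2,\ldots,K$. In part $k$ send the following streams, each of load $1/2$ within that part:
\begin{itemize}
\item the whole of $U$, at depth $0$, visible to user $k$;
\item a common stream at depth $0$, nulled at user $k$ and visible to the other $N$ users;
\item for each of these $N$ users, a private stream at depth $1/2$, nulled at the other $N-1$.
\end{itemize}
The private beams exist by (A1). For the common beam, (A1) shows that each $\gh_j$ with $j\ne k$ has norm at least $1/\Delta$ on the kernel of $\gh_k$. With positive probability, a uniformly random unit vector of this kernel therefore has $|\gh_j\bv|\ge1/C$ for all $j\ne k$. Rescale one such vector.

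By Lemma \ref{lem:decode}, user $1$ decodes $U$ in the first subchannel, and each user $k\ge2$ decodes it in part $k$, with $\nu=1/2$. Once $U$ is subtracted, all other streams are decoded with $\nu=1$. The total load is $1+\frac{N+1}2+\frac1{2N}$, which exceeds \eqref{eq:oversep}. \qed

\section{Conclusion}
With at least as many antennas as users, directed cycles in the CSIT graph are the only obstruction to separability, for all user strengths and CSIT qualities. The weight needed to break these cycles measures the loss from separate coding, uniformly in the number of subchannels. In the worst case the loss is exactly half a DoF in total, or a factor of $3/2$.

We have bounded, but not determined, the region of a general inseparable channel, and the constant in the lower bound of Theorem \ref{th:price} is not optimized. Strengths that vary across transmit antennas are outside our model. For overloaded channels with equal strengths, we have shown that total order is the right criterion for perfect or absent CSIT and the wrong one for partial CSIT, but we have not found its replacement.

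\appendix
\section{Proof of Lemma \ref{lem:depth}}\label{app:depth}
Fix $k$ and drop it from $\alpha,\gamma,e,\gh,\gt$. Let $\mathcal L$ be the set of sequences $c$ such that each $c(\tau)$ is a multiple of $2/\log P$ in $[0,e(\tau)]$. Then $\log|\mathcal L|\lesssim0$. For $c\in\mathcal L$, define
\[
q_c(\bx)=\big(c,\ [\bx]_c,\ [\gh\bx]_{c+\alpha}\big),\qquad \bar Y=\big\lfloor\Pb^{\gamma}\gh\bx+\Pb^{e}\gt\bx\big\rfloor .
\]
We repeatedly use the following count. If a complex number $v$ is known to within $C\Pb^{-b}$, then $[v]_s$ has at most $CP^{(s-b)^+}$ possible values.

\subsection{Upper Bound on the Output Entropy}
Let $c\in\mathcal L$ be any function of $(W,\Gh)$. Together with the channel, $q_c(\bx)$ determines the noiseless output to within $C\Pb^{e-c}$ in each slot. This leaves at most $CP^{e-c}$ values of $\bar Y$ in that slot, so
\begin{equation}\label{eq:upper}
H(\bar Y\mid S,\Gt)\lesssim H(q_c(\bx)\mid S)+\E\Lambda(e-c).
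\end{equation}

\subsection{Probability of Image Alignment}
Fix values of $S$ and $W_k$, and let $p$ be the conditional probability mass function of the codeword. Take $\bx,\bx'$ in its support and put $\bm\delta=\bx-\bx'$. Since $[\bx]_0=[\bx']_0$, all entries of $\bm\delta$ have modulus below $2$. In each slot, let $c(\tau)$ be the largest grid point in $[0,e(\tau)]$ with
\begin{equation}\label{eq:box1}
\|\bm\delta(\tau)\|_\infty\le2\Pb^{-c(\tau)}.
\end{equation}
The two codewords \emph{align} if they give the same $\bar Y$. This requires, in every slot,
\begin{equation}\label{eq:align}
\big|\Pb^\gamma\gh\bm\delta+\Pb^e\gt\bm\delta\big|\le\sqrt2 .
\end{equation}
By (A1), \eqref{eq:box1} and $c\le e$, this implies
\begin{equation}\label{eq:box2}
|\gh(\tau)\bm\delta(\tau)|\le C_0\Pb^{-c(\tau)-\alpha(\tau)},\qquad C_0=2+2N\Delta .
\end{equation}
For any $c\in\mathcal L$, let $B_c(\bx)$ be the set of codewords $\bx'$ that satisfy \eqref{eq:box1} and \eqref{eq:box2} in all slots.

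Return to the sequence $c$ defined by the pair $\bx,\bx'$. If $c(\tau)$ is not the last grid point, some entry of $\bm\delta(\tau)$ has modulus above $\Pb^{-c(\tau)}$. Given the other error entries, \eqref{eq:align} then confines the corresponding entry of $\gt(\tau)$ to a disc of area at most $2\pi P^{c(\tau)-e(\tau)}$. If $c(\tau)$ is the last grid point, then $1\le4P^{c(\tau)-e(\tau)}$. Applying (A2) jointly to the selected entries, the alignment probability is at most $C^n2^{-\Lambda(e-c)}$. It is zero unless $\bx'\in B_c(\bx)$.

Let $\mathcal A(\bx)$ be the set of codewords aligned with $\bx$. Summing over $\bx'$ with weights $p(\bx')$ gives
\begin{equation}\label{eq:AIS}
\E_{\Gt}\,p(\mathcal A(\bx))\le C^n|\mathcal L|\max_{c\in\mathcal L}\ p(B_c(\bx))\,2^{-\Lambda(e-c)} .
\end{equation}

\subsection{Choice of Depths}
Define $c_k$ to be the first maximizer in \eqref{eq:AIS}, in a fixed enumeration of $\mathcal L$. It is a function of $(\bx,W_k,S)$, and hence of $(W,\Gh)$. Put $Q_k=q_{c_k}(\bx)$. Property (a) is immediate.

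We have $H(\bar Y\mid W_k,S,\Gt)=\E[-\log p(\mathcal A(\bx))]$. Jensen's inequality over $\Gt$ and \eqref{eq:AIS} give
\[
H(\bar Y\mid W_k,S,\Gt)\gtrsim\E\big[-\log p(B_{c_k}(\bx))\big]+\E\Lambda(e-c_k).
\]
To bound the first term, take $c\in\mathcal L$ and an integer array $z$. Let $r(c,z)$ be the $p$-probability that every integer coordinate of $([\bx']_c,[\gh\bx']_{c+\alpha})$ is within $C_0+1$ of the corresponding coordinate of $z$. Then
\[
r(Q_k)\ge p(B_{c_k}(\bx)),\qquad\sum_{c,z}r(c,z)\le C^n|\mathcal L|,
\]
the latter because each $\bx'$ is counted at most $C^n$ times for each $c$. Gibbs' inequality, applied to $r/(C^n|\mathcal L|)$, yields $H(Q_k\mid W_k,S)\lesssim\E[-\log p(B_{c_k}(\bx))]$. Therefore
\begin{equation}\label{eq:lower}
H(\bar Y\mid W_k,S,\Gt)\gtrsim H(Q_k\mid W_k,S)+\E\Lambda(e-c_k).
\end{equation}

\subsection{Combining Bounds}
In each slot $\E|Y_k-\bar Y|^2\le3$. Comparing the differential entropies of $Y_k-\bar Y$ and $Z_k$ gives $I(W_k;Y_k\mid\bar Y,S,\Gt)\le nM\log3$. With Fano's inequality, this shows that $H(W_k\mid\bar Y,S,\Gt)\lesssim0$ for large $n$. Since $W_k$ and $\Gt$ are independent given $S$, \eqref{eq:lower} gives
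\[
H(\bar Y\mid S,\Gt)\gtrsim H(W_k\mid S)+H(\bar Y\mid W_k,S,\Gt)\gtrsim H(W_k,Q_k\mid S)+\E\Lambda(e-c_k).
\]
Comparing with \eqref{eq:upper}, for every $c\in\mathcal L$ that is a function of $(W,\Gh)$,
\begin{equation}\label{eq:master}
H(W_k,Q_k\mid S)\lesssim H(q_c(\bx)\mid S)+\E\Lambda(c_k-c).
\end{equation}
Taking $c=c_k$ proves (b).

For (c), let $c$ be $\min\{c_k,(b-\alpha)^+\}$ rounded down to the grid, and put $Q'=q_c(\bx)$. Describing $c$ costs at most $\log|\mathcal L|\lesssim0$ bits. Since $c\le c_k$, counting gives $H(Q'\mid Q_k,S)\lesssim0$. Hence \eqref{eq:master} implies
\[
H(Q_k\mid Q',S)\lesssim H(Q_k\mid S)-H(Q'\mid S)\lesssim\E\Lambda\Big(\big(c_k-(b-\alpha)^+\big)^+\Big).
\]
Next, $A$ locates both $\bx$ and $\gh\bx$ to depth $b$. We have $c\le b$ and $(c+\alpha-b)^+=(\alpha-b)^+$, so counting gives
\[
H(Q'\mid A,S)\lesssim\E\Lambda\big((\alpha-b)^+\big).
\]
Finally, $H(Q_k\mid A,S)\le H(Q_k\mid Q',S)+H(Q'\mid A,S)$, and
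\[
\big(c_k-(b-\alpha)^+\big)^++(\alpha-b)^+=(c_k+\alpha-b)^+ .
\]
This proves (c). \qed

\section{Proof of Lemma \ref{lem:single}}\label{app:single}
\subsection{Structure of a Maximizer}
Among the maximizers in \eqref{eq:h}, keep those with the largest $\sum_iF_i(s_i)$, and among these choose one with the largest $\sum_is_i$. We claim that
\begin{equation}\label{eq:jump}
s_i<s_{i+1}\quad\Longrightarrow\quad\Gamma_i<s_{i+1}\le\gamma_{i+1}\ \text{ and }\ F_i(s_i)\le s_{i+1}.
\end{equation}
Lowering $s_{i+1}$ to $s_i$ preserves feasibility, so our choice implies $F_{i+1}(s_{i+1})\ge F_{i+1}(s_i)$. As $F_{i+1}-F_i=\phi_{i+1}$ is non-increasing, it follows that
\begin{equation}\label{eq:exchange}
F_i(s_{i+1})\ge F_i(s_i).
\end{equation}
If $s_{i+1}\le\Gamma_i$, we could raise $s_i$ to $s_{i+1}$. By \eqref{eq:exchange}, this would contradict our choice. So $\Gamma_i<s_{i+1}\le\Gamma_{i+1}$, and hence $\Gamma_{i+1}=\gamma_{i+1}$. It also follows that $\phi_k(s_{i+1})=0$ for $k\le i$, so the left side of \eqref{eq:exchange} equals $s_{i+1}$. This proves \eqref{eq:jump}.

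Split the users into the maximal intervals $\mathcal I_1,\ldots,\mathcal I_L$ on which $s_i$ is constant, with values $a_1<\cdots<a_L$. Put
\[
f_0=0,\qquad f_l=a_l+\sum_{k\in\mathcal I_l}\phi_k(a_l).
\]
By \eqref{eq:jump}, the users of intervals before $\mathcal I_l$ have strength below $a_l$. Therefore
\begin{equation}\label{eq:blocks}
F_i(s_i)=a_l+\sum_{k\in\mathcal I_l,\ k\le i}\phi_k(a_l)\quad\text{for }i\in\mathcal I_l,\qquad\text{and}\qquad f_{l-1}\le a_l\le f_l .
\end{equation}
Call a user of $\mathcal I_l$ \emph{active} if its strength is at least $a_l$. The first user of each interval is active, by \eqref{eq:jump} and $s_1\le\gamma_1$. Inactive users have $\phi_k(a_l)=0$.

\subsection{Transmission and Decoding}
For each $l$, send a common stream of depth $f_{l-1}$ and load $a_l-f_{l-1}$. It is visible to everyone and carries data for the first user of $\mathcal I_l$. For each active $k\in\mathcal I_l$, send a private stream of depth $a_l$ and load $\phi_k(a_l)$. It is nulled at the other users of $\mathcal I_l$ and visible to all remaining users.

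An active user $k\in\mathcal I_l$ decodes all streams of earlier intervals, the common stream of its own interval, and its own private stream. Apply Lemma \ref{lem:decode} with
\[
\nu=a_l+\phi_k(a_l)\le\gamma_k .
\]
The other private streams of $\mathcal I_l$ reach it at depth $a_l+\alpha_k\ge\nu$, and the streams of later intervals at depth at least $f_l\ge\nu$. This is condition (i). For each depth $a$ of a stream that it decodes, the loads of the decoded streams of depth at least $a$ telescope to $\nu-a$. This is condition (ii).

By \eqref{eq:blocks}, the loads delivered to users $1,\ldots,i$ add up to $F_i(s_i)$. The weighted load is thus $\sum_i\lambda_iF_i(s_i)=h^{[m]}(\bm\mu)$. There are at most $2K$ streams, and each loses at most $C_1$ bits. \qed

\end{document}
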